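\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\inv}{^{-1}}

\begin{document}

\title[A short proof of the Deodhar-type stratification]
{Open Richardson varieties in Grassmannians:\\
A short proof of the Deodhar-type stratification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Eberhardt and Stroppel decomposed each open Richardson variety in $\Gr(d,n)$
into cells $(\Gm)^\alpha\times\A^\beta$ indexed by permutations of $d$ letters.
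They proved that these cells form a stratification governed by the Bruhat order.
We give a short proof of their whole theorem, including the normal forms, the
labelling of the cells and the dimension formula. We represent subspaces by row
echelon matrices which need not be reduced. These matrices map to a union of
Bruhat cells in $\GL_d$, and Cramer's rule trivializes the map locally. The same
trivializations give the coordinates on the cells and the closure relations.
They also show that the closures of the cells are normal and Cohen--Macaulay.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Context}
Deodhar \cite{Deo85}, \cite{Deo87} cut open Richardson varieties into products
of tori and affine spaces. His decomposition is well suited to counting points.
It is less suited to computing cohomology, since the closure of a piece need not
be a union of pieces, see Dudas \cite{Dud08}. Closure relations between Deodhar
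components of Grassmannians were studied by Marcott \cite{Mar18}.

For Grassmannians, Eberhardt and Stroppel \cite{ES23} introduced a
\emph{Deodhar-type decomposition}, which has the same combinatorics as Deodhar's.
Their main result says that it is a stratification. Their model for extensions
of standard perverse sheaves is built on this fact. The purpose of this note is
to prove it directly.

\section*{Main results}
Let $I\leq J$ be $d$-element subsets of $\{1,\dots,n\}$ and let
$R\subset\Gr(d,n)$ be the corresponding open Richardson variety. A point of $R$
has two reduced echelon bases, one for $I$ and one for $J$. Comparing them gives
a map $\varphi\colon R\to\GL_d$. The parts of the Deodhar-type decomposition are
the preimages $R_w=\varphi\inv(BwB)$ of the Bruhat cells.

\subsection{The stratification}
We reprove all five parts of the theorem in \cite[\S7.3]{ES23}, for arbitrary
$I\le J$ and in any characteristic. In abridged form it reads as follows.

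\begin{theorem*}[Theorem \ref{thm:main}]
The part $R_w$ is non-empty exactly for $w$ in an explicit set
$W(I,J)\subset S_d$. For such $w$, an explicit normal form identifies $R_w$ with
some $(\Gm)^\alpha\times\A^\beta$, and the closure of $R_w$ in $R$ is the union
of the $R_v$ with $v\leq w$.
\end{theorem*}

\subsection{Echelon matrices}
The image of $\varphi$ is in general not a union of Bruhat cells. For
$I=\{1,3\}$ and $J=\{2,4\}$, for instance, it is the diagonal torus of $\GL_2$.
The difficulty disappears if we do not ask for echelon matrices to be reduced.
This replaces $R$ by a variety $E\cong B\times R$, and $\varphi$ by the map which
extracts the columns indexed by $J$. The new map lands in a union $\Omega$ of
Bruhat cells which is open in a coordinate subspace. The one substantial step is
the following, where $O_w$ is an open neighbourhood of $wB$ in $\Omega$.

\begin{theorem*}[Lemma \ref{lem:chart}]
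Over $O_w$, the map $E\to\Omega$ is the projection of a product, and the
coordinates on the fibre are matrix entries.
\end{theorem*}

Restricting this product to a slice of $BwB$ parametrizes $R_w$. Moving in the
base with the fibre coordinates fixed gives the closure relations. The proof
needs no induction and no reduction to special $I$ and $J$. From the literature
it uses only reduced echelon forms and the Bruhat decomposition of $\GL_d$.

\subsection{Relation to earlier work}
The proof in \cite{ES23} is the only earlier one known to us. It obtains the
cells from an entry-by-entry description of certain products of sets of matrices
\cite[\S4.4]{ES23}. For the closure relations it passes to the case where $I$ and
$J$ are disjoint intervals. This is done by iterating three operations: removing
intersections, shifting and crossing \cite[\S\S8.2--8.4]{ES23}. Each operation
has to be checked against the decomposition. Lemma \ref{lem:chart} replaces both
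the entrywise description and the three operations.

The decomposition, the set $W(I,J)$ and the hybrid normal form are due to
Eberhardt and Stroppel, and so is the argument for Theorem \ref{thm:main}(a).
The closest precedent for Lemma \ref{lem:chart} is \cite[\S8.1]{ES23}. There the
columns are treated as separate linear systems to show that $\varphi$ is a vector
bundle over its image. What we add is the passage to $E\to\Omega$, which makes
these systems solvable by inspection and lets them control closures.

For $I\cap J=\emptyset$, the variety $\Omega$ consists of the invertible matrices
supported on a Ferrers board. Its decomposition according to rook placements is
familiar from the work of Ding \cite{Din97} and Haglund \cite{Hag98}, see also
\cite{DMR07}. The sets $O_w$ come from translates of the big cell. These are the
usual charts for the local study of Schubert and Richardson varieties, see
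\cite[Lemma A.4]{KL79} and \cite{KWY13}.

\section{Bruhat cells and normal forms}

\subsection{Notations}
We work with reduced varieties over an algebraically closed field $\Bbbk$. Put
$[n]=\{1,\dots,n\}$ and fix subsets $I=\{i_1<\dots<i_d\}$ and
$J=\{j_1<\dots<j_d\}$ of $[n]$ with $i_k\leq j_k$ for all $k$. We write
$\ell(J)-\ell(I)=\sum_k(j_k-i_k)$. For a matrix $X$, let $X_{K\times L}$ be the
submatrix with rows $K$ and columns $L$, and abbreviate $X_L=X_{[d]\times L}$.
If $X\in\Bbbk^{d\times n}$ has rank $d$, then $[X]\in\Gr(d,n)$ is its row span.

Let $G=\GL_d$. Its subgroups of upper triangular, diagonal, upper unitriangular
and lower unitriangular matrices are denoted $B$, $T$, $U$ and $\overline U$.
We identify $w\in W=S_d$ with the permutation matrix having its ones in the
positions $(w(m),m)$, and set $U_w=U\cap w\inv\overline Uw\cong\A^{\ell(w)}$.

\subsection{The Bruhat decomposition}
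We use two textbook facts, see \cite[\S\S8.3, 8.5]{Spr98}.
\begin{enumerate}[(B-1)]
\item The group $G$ is the disjoint union of the locally closed sets $BwB$, and
$(u,t,u')\mapsto uwtu'$ is an isomorphism $U\times T\times U_w\to BwB$.
\item The closure of $BwB$ in $G$ is the union of the $BvB$ with $v\leq w$ in
the Bruhat order.
\end{enumerate}

\subsection{Normal forms}
The row span maps the sets of reduced echelon matrices
\begin{align*}
M_I^-&=\{X\in\Bbbk^{d\times n}\mid X_I=1,\ X_{k,l}=0\text{ for }l<i_k\},\\
M_J^+&=\{Y\in\Bbbk^{d\times n}\mid Y_J=1,\ Y_{m,l}=0\text{ for }l>j_m\}
\end{align*}
isomorphically onto the opposite Schubert cell $Z_I^-$ and the Schubert cell
$Z_J^+$, respectively.

A matrix $X$ lies in $BM_I^-$ if and only if
\begin{equation}\label{eq:left}
X_{k,l}=0\ \text{ for }l<i_k\qquad\text{and}\qquad X_{k,l}\neq0\ \text{ for }l=i_k.
\end{equation}
Indeed, \eqref{eq:left} holds on $M_I^-$ and is preserved under left
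multiplication by $B$. Conversely, it forces $X_I\in B$, and hence
$X_I\inv X\in M_I^-$.

A matrix $X$ lies in $GM_J^+$ if and only if $X_J$ is invertible and
$X_J\inv X\in M_J^+$. The last condition says:
\begin{equation}\label{eq:right}
\text{each column $l\notin J$ of $X$ lies in the span of the columns $j_m>l$.}
\end{equation}

\section{Open Richardson varieties: Echelon matrices}

\subsection{Base change}
Let $R=Z_I^-\cap Z_J^+$ be the open Richardson variety. Following
\cite[\S5]{ES23}, we define
\[
\varphi\colon R\to G,\quad [X]\mapsto X_I\inv X_J,
\qquad\text{and}\qquad R_w=\varphi\inv(BwB).
\]
The locally closed sets $R_w$ form the \emph{Deodhar-type decomposition} of $R$.
Let $W(I,J)$ be the set of all $w\in W$ such that
\begin{align}
i_{w(m)}&\leq j_m\quad\text{for all $m$, and}\tag{$\leq$}\label{eq:mono}\\
w(m)&=k\quad\text{whenever $i_k=j_m$.}\tag{$=$}\label{eq:equal}
\end{align}

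\subsection{Echelon matrices and their $J$-columns}
\begin{definition}
We set $E=BM_I^-\cap GM_J^+$ and
\[
\Omega=\{A\in G\mid A_{k,m}=0\text{ if }j_m<i_k,\ \text{ and }\
A_{k,m}\neq0\text{ if }j_m=i_k\}.
\]
\end{definition}
Let $X\in E$. Then $[X]\in R$, and $X_J\in\Omega$ by \eqref{eq:left}. Since
$X_J=X_I\,\varphi([X])$ with $X_I\in B$, we have
\begin{equation}\label{eq:strata}
[X]\in R_w\iff X_J\in BwB.
\end{equation}

\begin{lemma}[Cells of $\Omega$]\label{lem:omega}
The set $\Omega$ is the union of the cells $BwB$ with $w\in W(I,J)$.
\end{lemma}
\begin{proof}
Let $A\in\Omega$, let $b,b'\in B$ and suppose that $j_m\leq i_k$. Then
\[
(bAb')_{k,m}=\sum_{k'\geq k,\ m'\leq m}b_{k,k'}A_{k',m'}b'_{m',m}
=b_{k,k}A_{k,m}b'_{m,m},
\]
because $j_{m'}<i_{k'}$ in all other terms. So $B\Omega B=\Omega$. The conditions
\eqref{eq:mono} and \eqref{eq:equal} say exactly that the permutation matrix $w$
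lies in $\Omega$.
\end{proof}

\subsection{An illustrative example}
Take $I=\{1,2,4\}$ and $J=\{2,5,7\}$, as in \cite[\S7.2]{ES23}, and put
$s_1=(1,2)$ and $s_2=(2,3)$. Here $\Omega\subset\GL_3$ is given by $A_{3,1}=0$
and $A_{2,1}\neq0$. It is the union of $Bs_1B$, where $A_{3,2}=0$, and
$Bs_1s_2B$, where $A_{3,2}\neq0$. For $x,z\neq0$, the matrix
\[
X(\varepsilon)=\begin{bmatrix}
1&0&a_1&a_2&x&0&0\\
0&1&a_1y/x&a_2y/x&y&0&0\\
0&0&0&1&\varepsilon&a_3&z
\end{bmatrix}
\]
lies in $E$. Once the columns $2,5,7$ are chosen, \eqref{eq:left} and
\eqref{eq:right} allow arbitrary $a_1,a_2,a_3$ and then force the two fractions.
The points $[X(0)]$ make up $R_{s_1}\cong(\Gm)^2\times\A^4$. For
$\varepsilon\neq0$ we have $[X(\varepsilon)]\in R_{s_1s_2}$ by
\eqref{eq:strata}. Hence $R_{s_1}$ lies in the closure of $R_{s_1s_2}$. The next
lemma allows us to argue in this way in general.

\subsection{Product charts}
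Let $w\in W(I,J)$. Let $O_w\subset\Omega$ be the open set of those $A$ for which
$A_{w(S)\times S}$ is invertible for every final segment $S=\{r,\dots,d\}$ of
$[d]$. For $A=wb$ with $b\in B$, this submatrix is $b_{S\times S}$ up to the
order of the rows. Together with Lemma \ref{lem:omega} this gives
\begin{equation}\label{eq:contains}
wB\subset O_w.
\end{equation}
Consider the set of positions
\[
P_w=\{(k,l)\in[d]\times[n]\mid l\notin J,\ i_k\leq l<j_{w\inv(k)}\},
\]
and let $F_w\subset\Bbbk^{P_w}$ be the open set where the coordinates with
$l=i_k$ are non-zero.

\begin{lemma}[Chart Lemma]\label{lem:chart}
For $w\in W(I,J)$, the following map is an isomorphism:
\[
\{X\in E\mid X_J\in O_w\}\longrightarrow O_w\times F_w,\qquad
X\longmapsto\bigl(X_J,\,(X_{k,l})_{(k,l)\in P_w}\bigr).
\]
\end{lemma}
\begin{proof}
Fix $A\in O_w$. We determine all $X\in E$ with $X_J=A$. The conditions
\eqref{eq:left} and \eqref{eq:right} then constrain each column separately. They
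hold for the columns in $J$, because $A\in\Omega$.

Let $x$ be a column with index $l\notin J$, and put $S=\{m\mid j_m>l\}$.
Condition \eqref{eq:right} asks that $x$ be in the span of the columns of $A_S$.
Since $A_{w(S)\times S}$ is invertible, its solutions are
\begin{equation}\label{eq:cramer}
x=A_S\,(A_{w(S)\times S})\inv z,
\qquad\text{where $z=(x_k)_{k\in w(S)}$ is arbitrary.}
\end{equation}
Condition \eqref{eq:left} involves only the entries $x_k$ with $i_k\geq l$.
\emph{All of these are entries of $z$.} Indeed, if $k=w(m)$ and $i_k\geq l$,
then $j_m\geq l$ by \eqref{eq:mono}, and so $m\in S$ because $l\notin J$.
Thus \eqref{eq:left} just says that $z_k=0$ if $i_k>l$ and $z_k\neq0$ if $i_k=l$.
The entries of $z$ which are not set to zero are those with $(k,l)\in P_w$.
So the map is bijective, and \eqref{eq:cramer} shows that its inverse is a
morphism.
\end{proof}

\section{Deodhar-type decomposition and closure relations}

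\subsection{Hybrid normal form}
For $w\in W$, the \emph{hybrid normal form} of \cite[\S7.1]{ES23} is the set
$N_w=UM_I^-\cap wTU_wM_J^+$. Since $X_I=1$ on $M_I^-$ and $Y_J=1$ on $M_J^+$, we
can rewrite it as
\begin{equation}\label{eq:hybrid}
N_w=\{X\in E\mid X_J\in wTU_w\ \text{ and }\ X_{k,i_k}=1\text{ for all }k\}.
\end{equation}

\subsection{The theorem and its proof}
\begin{theorem}[Deodhar-type decomposition, {\cite[\S7.3]{ES23}}]\label{thm:main}
Let $w\in W$.
\begin{enumerate}[(a)]
\item Taking row spans gives an isomorphism $N_w\to R_w$.
\item We have $R_w\neq\emptyset$ if and only if $w\in W(I,J)$.
\item For $w\in W(I,J)$ we have $R_w\cong(\Gm)^\alpha\times\A^\beta$, with
\begin{align*}
\alpha&=|\{m\mid i_{w(m)}\neq j_m\}|=d-|I\cap J|,\\
\beta&=\ell(J)-\ell(I)-\alpha-|\{(k,m)\mid i_k<j_m<j_{w\inv(k)}\}|+\ell(w).
\end{align*}
\item The $R_w$ with $w\in W(I,J)$ stratify $R$: the closure of each of them is
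a union of strata.
\item For $v,w\in W(I,J)$ we have $R_v\subset\overline{R_w}$ if and only if
$v\leq w$.
\end{enumerate}
\end{theorem}
\begin{proof}
For (a), note that $[N_w]\subset R_w$ by \eqref{eq:strata}. Let $V\in R_w$ and
write $V=[X]$ with $X\in M_I^-$. The matrices in $UM_I^-$ with row span $V$ are
the $uX$ with $u\in U$, and $uX\in N_w$ if and only if $uX_J\in wTU_w$. By (B-1),
exactly one $u$ has this property, and it depends regularly on $X_J\in BwB$.
Thus $V\mapsto uX$ is an inverse morphism.

For (b), if $X\in N_w$ then $X_J\in\Omega\cap BwB$, so $w\in W(I,J)$ by Lemma
\ref{lem:omega}. The converse follows from (c).

For (c), the two expressions for $\alpha$ agree by \eqref{eq:equal}. By
\eqref{eq:contains} and Lemma \ref{lem:chart}, the matrices $X\in E$ with
$X_J=wtu\in wTU_w$ are parametrized by $(t,u,f)\in T\times U_w\times F_w$. In
view of \eqref{eq:hybrid}, it remains to impose $X_{k,i_k}=1$ for all $k$. If
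$i_k\notin J$, this entry is the coordinate $f_{k,i_k}$. If $i_k=j_m$, then
$k=w(m)$ by \eqref{eq:equal}, and the entry is $t_{m,m}$. Therefore
\[
N_w\cong(\Gm)^{\alpha}\times U_w\times\A^p,\qquad
p=|\{(k,l)\mid l\notin J,\ i_k<l<j_{w\inv(k)}\}|.
\]
The differences $j_{w\inv(k)}-i_k$ are non-negative and add up to
$\ell(J)-\ell(I)$, and exactly $\alpha$ of them are positive. So there are
$\ell(J)-\ell(I)-\alpha$ pairs $(k,l)$ with $i_k<l<j_{w\inv(k)}$. Discarding
those with $l\in J$ gives $p=\beta-\ell(w)$, as required.

For (d) and (e), it suffices to show that for $w\in W(I,J)$
\begin{equation}\label{eq:closure}
\overline{R_w}=\bigcup_{v\leq w}R_v.
\end{equation}
By (B-2), the right-hand side is $\varphi\inv(\overline{BwB})$. It is closed and
hence contains $\overline{R_w}$. Conversely, let $V\in R_v$ with $v\leq w$. Then
$v\in W(I,J)$ by (b), and $V=[X]$ for some $X\in N_v$ by (a). We have
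$A=X_J\in vB\subset O_v$, so Lemma \ref{lem:chart} identifies $X$ with a pair
$(A,f)\in O_v\times F_v$. Keep $f$ fixed, let the first component vary and take
row spans. This defines a morphism
\[
\sigma\colon O_v\to R\qquad\text{with}\qquad\sigma(A)=V
\quad\text{and}\quad\sigma(O_v\cap BwB)\subset R_w,
\]
where the inclusion comes from \eqref{eq:strata}. Now $A\in\overline{BwB}$ by
(B-2), the set $O_v$ is open in $\Omega$, and $BwB\subset\Omega$ by Lemma
\ref{lem:omega}. So $A$ lies in the closure of $O_v\cap BwB$. Applying $\sigma$
gives $V\in\overline{R_w}$.
\end{proof}

\begin{remark}
The proof of (c) shows which entries of $X\in N_w$ serve as coordinates. The
$\Gm$-coordinates are in the positions $(w(m),j_m)$ with $j_m\notin I$. The
$\A^1$-coordinates are in the $p$ positions counted above and in the positions
$(w(m),j_{m'})$ with $m<m'$ and $w(m)>w(m')$. These three families are the nodes
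placed in steps (D-1), (D-2) and (D-3) of the construction of the Deodhar-type
Fukaya diagram in \cite[\S7.3]{ES23}.
\end{remark}

\subsection{Singularities of the closures}
The charts also describe the closures locally. For the first assertion below we
use that Schubert varieties in $G/B$ are normal \cite{RR85} and Cohen--Macaulay
\cite{Ram85}.

\begin{corollary}[Local structure]
Let $v\leq w$ be in $W(I,J)$. The closure $\overline{R_w}\subset R$ is normal and
Cohen--Macaulay. It is smooth at a point of $R_v$ if and only if the Schubert
variety $\overline{BwB}/B$ is smooth at $vB$.
\end{corollary}
\begin{proof}
The map $X\mapsto(X_I,[X])$ is an isomorphism $E\to B\times R$. By
\eqref{eq:strata} and \eqref{eq:closure}, it identifies
$\{X\in E\mid X_J\in\overline{BwB}\}$ with $B\times\overline{R_w}$. By Lemma
\ref{lem:chart}, this variety has an open subset which contains $N_v$ and is
isomorphic to $(O_v\cap\overline{BwB})\times F_v$. The equations $A_{k,m}=0$ in
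the definition of $\Omega$ hold on $\overline{BwB}$. So $O_v\cap\overline{BwB}$
is open in $\overline{BwB}$, which is a $B$-bundle over the Schubert variety, and
the points of $N_v$ lie over $vB$. Since $B$ and $F_v$ are smooth, each of the
three properties holds for $\overline{R_w}$ at a point of $R_v$ if and only if it
holds for $\overline{BwB}/B$ at $vB$.
\end{proof}

\end{document}
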